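\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\title{An elementary knotted holomorphic disc in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the unit disc admits knotted
proper holomorphic embeddings in $\C^2$.
\end{abstract}

\maketitle

\section{Introduction}

A properly embedded open disc in $\C^2$ is called topologically knotted if no
homeomorphism of $\C^2$ carries it onto $\C\times\{0\}$. By a theorem of
Abhyankar and Moh~\cite{AM}, the image of a polynomial embedding of $\C$ is
never knotted. Problem~1.102 of Kirby's list~\cite{K} asks about holomorphic
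embeddings, and for the open unit disc $\Delta\subset\C$ it was solved by
Baader, Kutzschebauch and Wold~\cite{BKW}. The purpose of this note is to give
an elementary proof of their theorem.

\begin{theorem}[\cite{BKW}]\label{main}
There is a proper holomorphic embedding $f\colon\Delta\to\C^2$ such that
$\pi_1(\C^2\setminus f(\Delta))$ surjects onto the symmetric group $S_3$.
In particular, $f(\Delta)$ is topologically knotted.
\end{theorem}

The last assertion holds because the complement of $\C\times\{0\}$ has
fundamental group $\Z$. Complex curves are minimal and properly embedded
surfaces are complete, so the theorem has the following consequence, also
due to~\cite{BKW}.

\begin{corollary}
Some complete, properly embedded minimal plane in $\R^4$ is topologically
knotted.
\end{corollary}

As in~\cite{BKW}, we intersect an algebraic curve $V$ with a Fatou-Bieberbach
domain $\Omega$, that is, a proper subdomain of $\C^2$ biholomorphic to
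$\C^2$, and we detect knottedness by a map onto $S_3$. The use of such domains
to embed the disc goes back to Kasahara and Nishino (see~\cite{St}).
The proof in~\cite{BKW}, whose method was later adapted by Hayden~\cite{H},
starts from a knotted disc in a bidisc, supplied by Rudolph's theory of
quasipositive braids~\cite{R}. The group of this disc is computed from a
diagram by Orevkov's method~\cite{O1}. Globevnik's theorem~\cite{G} then
provides a domain $\Omega$ with $\mathcal C^1$ control on part of its boundary,
and a Seifert-van Kampen argument shows that the disc remains knotted there.

We need none of these steps. Our curve $V$ is the discriminant of a family of
cubic polynomials, whose roots give a map onto $S_3$ defined on the whole
group $\pi_1(\C^2\setminus V)$. It therefore suffices that $\Omega$ contain
one suitable flat disc and that $V\cap\Omega$ be a disc. The attracting basin
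of an explicit quadratic map has both properties. The main tools are the
maximum principle, the Riemann-Hurwitz formula and the Riemann mapping theorem.

Discriminants of cubics have served as a source of non-abelian fundamental
groups since Zariski~\cite{Z}, and Orevkov~\cite{O2} constructed a
three-sheeted covering of the ball branched along a holomorphic disc. We claim
no novelty for the group of $V$ itself: together with the line at infinity,
$V$ forms a quintic, and the groups of quintics were determined by
Degtyarev~\cite{D}. Our contribution is to match $V$ with a basin so that
the intersection can be analysed by hand.

The domain $\Omega$ is introduced in Section~2. In Section~3 we define $V$ and
prove Theorem~\ref{main}.

\section{Fatou-Bieberbach domains}

Consider the polynomial automorphism
$$H(z,w)=\Bigl(\frac{z^2}{5}+\frac{w}{30},\ \frac{z}{30}\Bigr)$$
of $\C^2$ and the basin $\Omega=\{p\in\C^2: H^n(p)\to0\}$. That attracting
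basins are biholomorphic to $\C^2$ is classical (see~\cite{RR}). For our map
the standard argument takes only a few lines, so we include it.

\begin{lemma}\label{basin}
The set $\Omega$ is open and contains $B=4\Delta\times4\Delta$, and there is
a biholomorphism $\Phi\colon\Omega\to\C^2$.
\end{lemma}

\begin{proof}
In the norm $\|(z,w)\|=\max\{|z|,|w|\}$ we have
$$\|H(p)\|\le\frac{6\|p\|+1}{30}\,\|p\|.$$
The factor in front of $\|p\|$ is at most $5/6$ on $B$, and at most $1/10$
when $\|p\|\le1/3$. Hence $\Omega$ is the increasing union of the open sets
$H^{-n}(B)$, $n\ge0$, and $\|H^n\|=O(10^{-n})$ uniformly on compact subsets
of $\Omega$.

Let $A(z,w)=(w/30,z/30)$ be the linear part of $H$, and put
$\Phi_n=A^{-n}\circ H^n$. Since $\|H(p)-A(p)\|\le\|p\|^2$, we get
$$\|\Phi_{n+1}-\Phi_n\|\le30^{n+1}\|H^n\|^2=O\bigl((3/10)^n\bigr)$$
on compact subsets of $\Omega$. Thus $\Phi_n$ converges to a holomorphic map
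$\Phi\colon\Omega\to\C^2$ with $\Phi(0)=0$, $\Phi'(0)=\mathrm{id}$ and
$\Phi\circ H=A\circ\Phi$. In particular, $\Phi$ is biholomorphic near $0$.
If $\Phi(p)=\Phi(q)$, then $\Phi(H^n(p))=\Phi(H^n(q))$ for all $n$, and taking
$n$ large gives $p=q$. The image of $\Phi$ contains a neighbourhood of $0$ and
is invariant under $A^{-1}$, so it is $\C^2$.
\end{proof}

Our curve will lie in the region
$$W=\bigl\{(z,w)\in\C^2:|w|<\max\{16,|z|^2\}\bigr\},$$
where the first coordinate of $H$ behaves much like $z\mapsto z^2/5$. This is
a variant of the usual filtration for H\'enon maps (compare~\cite{HO}).

\begin{lemma}\label{region}
Let $(z,w)\in W$ and $(z',w')=H(z,w)$. Then $(z',w')\in W$, and
\begin{enumerate}
\item[(i)] if $|z|<4$, then $(z',w')\in B$;
\item[(ii)] if $|z|\ge4$, then $|z'|>|z|^2/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|z|<4$, then $|w|<16$, so $|z'|<16/5+16/30<4$ and $|w'|<4$. Thus
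$(z',w')\in B\subset W$. If $|z|\ge4$, then $|w|<|z|^2$, so
$|z'|>|z|^2/5-|z|^2/30=|z|^2/6$. In this case
$|w'|=|z|/30<|z'|\le\max\{16,|z'|^2\}$, and again $(z',w')\in W$.
\end{proof}

\section{Complex plane curves}

Let $V$ be the set of points $(z,w)\in\C^2$ for which the polynomial
$$P_{z,w}(t)=t^3-3wt+(z-3)w-1$$
has a multiple root. As there is no quadratic term, $s$ is a multiple root
exactly when
\begin{equation}\label{factor}
P_{z,w}(t)=(t-s)^2(t+2s)=t^3-3s^2t+2s^3,
\end{equation}
that is, when $w=s^2$ and $(z-3)w-1=2s^3$. These equations force $s\ne0$, and
they show that $V$ is the image of
$$\varphi\colon\C^*\to\C^2,\qquad \varphi(s)=(2s+3+s^{-2},\ s^2).$$
The map $\varphi$ is injective, since a cubic has at most one multiple root.
Its second coordinate has no critical point, and its first coordinate has
poles at $0$ and $\infty$. So $\varphi$ is a proper holomorphic embedding.
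Moreover $V\subset W$, because either $|s^2|<16$, or $|s|\ge4$ and then
$|2s+3+s^{-2}|>2|s|-4\ge|s|$.

We first show that $V$ is knotted in $\Omega$, and then that
$V\cap\Omega$ is a disc.

\begin{lemma}\label{group}
The group $\pi_1(\Omega\setminus V)$ surjects onto $S_3$.
\end{lemma}

\begin{proof}
The roots of $P_{z,w}$ form a three-sheeted covering of $\C^2\setminus V$,
with monodromy $\mu\colon\pi_1(\C^2\setminus V)\to S_3$. The line
$L=\{3\}\times\C$ meets $V$ in the three points $(3,s^2)$ with $2s^3=-1$. Let
$G\subset S_3$ be the image of $\pi_1(L\setminus V)$ under $\mu$.

On $L$, the equation $P_{3,w}(t)=0$ says that $t\ne0$ and $w=(t^3-1)/(3t)$.
The covering space over $L\setminus V$ is therefore the $t$-plane with
finitely many points removed. It is connected, so $G$ is transitive. On the
other hand, $\pi_1(L\setminus V)$ is generated by meridians of the three
punctures. Each meridian fixes a sheet, since the root $-2s$
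in~\eqref{factor} is simple and hence extends holomorphically to nearby
values of $w$. Thus $G$ is generated by transpositions, and being transitive,
it equals $S_3$.

All three punctures lie in the disc $E=\{3\}\times\Delta$, so
$\pi_1(E\setminus V)\to\pi_1(L\setminus V)$ is an isomorphism. Since
$E\subset B\subset\Omega$, the resulting surjection onto $S_3$ factors as
$$\pi_1(E\setminus V)\longrightarrow\pi_1(\Omega\setminus V)
\longrightarrow\pi_1(\C^2\setminus V)\stackrel{\mu}{\longrightarrow}S_3,$$
with base point in $E\setminus V$. The lemma follows.
\end{proof}

\begin{lemma}\label{disc}
The open set $U=\varphi^{-1}(\Omega)\subset\C^*$ is biholomorphic to $\Delta$.
\end{lemma}

\begin{proof}
Let $z_n(s)$ be the first coordinate of $H^n(\varphi(s))$, and put
$$U_n=\{s\in\C^*:|z_n(s)|<4\}.$$
All the points $H^n(\varphi(s))$ lie in $W$, so Lemma~\ref{region} applies to
them. Part~(i) gives $U_n\subset U_{n+1}$ and $U_n\subset U$. Since
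$z_n(s)\to0$ for $s\in U$, the set $U$ is the increasing union of the $U_n$.
Part~(ii) shows that $z_{n+1}$ has no zeros outside $U_n$, and that
\begin{equation}\label{escape}
|z_0(s)|\ge6\quad\Longrightarrow\quad|z_n(s)|\ge|z_0(s)|\ \text{ for all }n.
\end{equation}
By~\eqref{escape}, each $z_n\colon\C^*\to\C$ is proper. Consequently it maps
every component of $U_n$ properly, and hence surjectively, onto $4\Delta$.

For real $s>0$ we have $z_0(s)=3+(s+s+s^{-2})\ge6$, by the inequality of
arithmetic and geometric means. So, by~\eqref{escape}, $U_n$ misses the ray
$[0,\infty)$. A Jordan curve in $U_n$ therefore does not surround $0$, and by
the maximum principle its interior lies in $U_n$. Thus every component of
$U_n$ is simply connected.

Next we show by induction that $U_n$ is connected. The map
$z_0\colon U_0\to4\Delta$ has degree three. The derivative $z_0'=2-2s^{-3}$
has simple zeros at the cube roots of unity, where $z_0=3s+3$. The critical
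value at $s=1$ is $6$, and the other two have modulus $3$. Hence $U_0$ contains
exactly two critical points, and the Riemann-Hurwitz formula gives
$\chi(U_0)=3-2=1$. As its components are simply connected, $U_0$ is connected.
Now suppose that $U_n$ is connected. Every component of $U_{n+1}$ contains a
zero of $z_{n+1}$, so it meets $U_n$, and therefore contains $U_n$. Hence
$U_{n+1}$ has only one component.

Being an increasing union of simply connected domains, $U$ is a simply
connected domain. It is not all of $\C$, so the Riemann mapping theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\rho\colon\Delta\to U$ be a biholomorphism. Since $\varphi$ is a proper
holomorphic embedding in $\C^2$, its restriction to $U=\varphi^{-1}(\Omega)$
is a proper holomorphic embedding in $\Omega$, with image $V\cap\Omega$. Thus
$$f=\Phi\circ\varphi\circ\rho\colon\Delta\to\C^2$$
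is a proper holomorphic embedding, and $\Phi$ identifies $\Omega\setminus V$
with $\C^2\setminus f(\Delta)$. By Lemma~\ref{group}, the fundamental group of
this complement surjects onto $S_3$.
\end{proof}

\begin{remark}
The constants have a simple origin. The curve $V\cong\C^*$ is a three-sheeted
branched covering of the $z$-plane with three branch points, and the part
lying over a round disc that contains exactly two of them is a disc. The basin
$5\Delta$ of $z\mapsto z^2/5$ is such a round disc, and $H$ is a perturbation
of this map to an automorphism of $\C^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} S.~S.~Abhyankar, T.~T.~Moh, \emph{Embeddings of the line in the
plane}, J. Reine Angew. Math. \textbf{276} (1975), 148--166.

\bibitem{BKW} S.~Baader, F.~Kutzschebauch, E.~F.~Wold, \emph{Knotted
holomorphic discs in $\C^2$}, J. Reine Angew. Math. \textbf{648} (2010),
69--73.

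\bibitem{D} A.~Degtyarev, \emph{Quintics in $\C\mathrm{P}^2$ with nonabelian
fundamental group}, Algebra i Analiz \textbf{11} (1999), no.~5, 130--151.

\bibitem{G} J.~Globevnik, \emph{On Fatou-Bieberbach domains}, Math. Z.
\textbf{229} (1998), 91--106.

\bibitem{H} K.~Hayden, \emph{Corks, covers, and complex curves},
arXiv:2107.06856.

\bibitem{HO} J.~H.~Hubbard, R.~W.~Oberste-Vorth, \emph{H\'enon mappings in the
complex domain I}, Publ. Math. IH\'ES \textbf{79} (1994), 5--46.

\bibitem{K} R.~Kirby, \emph{Problems in low-dimensional topology}, in:
Geometric Topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. \textbf{2.2},
Amer. Math. Soc., 1997, 35--473.

\bibitem{O1} S.~Yu.~Orevkov, \emph{The fundamental group of the complement of
a plane algebraic curve}, Math. USSR-Sb. \textbf{65} (1990), 267--277.

\bibitem{O2} S.~Yu.~Orevkov, \emph{Rudolph diagrams and an analytic
realization of the Vitushkin covering}, Mat. Zametki \textbf{60} (1996),
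no.~2, 206--224.

\bibitem{RR} J.-P.~Rosay, W.~Rudin, \emph{Holomorphic maps from $\C^n$ to
$\C^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem{R} L.~Rudolph, \emph{Algebraic functions and closed braids}, Topology
\textbf{22} (1983), 191--202.

\bibitem{St} J.-L.~Stehl\'e, \emph{Plongements du disque dans $\C^2$},
S\'eminaire Pierre Lelong (Analyse) 1970--1971, Lecture Notes in Math.
\textbf{275}, Springer, 1972, 119--130.

\bibitem{Z} O.~Zariski, \emph{On the problem of existence of algebraic
functions of two variables possessing a given branch curve}, Amer. J. Math.
\textbf{51} (1929), 305--328.

\end{thebibliography}

\end{document}
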